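\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[The scalar curvature of Connes--Landi manifolds]{A closed formula and the inverse problem for the scalar curvature of Connes--Landi manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Connes--Landi deformation, modular curvature, prescribed curvature, monotone metric}

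\begin{abstract}
Y.~Liu computed the scalar curvature of a conformally perturbed Dirac operator on Connes--Landi manifolds of even dimension $m\ge4$. We give a closed formula for it in every dimension $m\ge 2$, and then solve the inverse problem. For every $m\ge4$ the curvature, normalized as a gradient of the Einstein--Hilbert action, is a bijection from conformal factors modulo scaling onto self-adjoint elements modulo constants. This fails in dimension three. For every $m\ge3$ the Kazdan--Warner trichotomy of conformal classes survives the deformation. The proofs rest on two positivity properties of the local curvature functions. The first function defines a monotone metric in the sense of Petz, so the action is convex. The second yields a positive definite kernel, which leads to a priori estimates in operator norm.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

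The curvature of a noncommutative space is read off from a heat expansion, and it is not clear in advance how much of the geometry it controls. Does it determine the metric, and which values can it take? We study these questions for conformal classes on the Connes--Landi manifolds $M_\theta$ of \cite{CL}.

Modular curvature was first computed on noncommutative two tori by Connes and Moscovici \cite{CM} and by Fathizadeh and Khalkhali \cite{FK1}. Our starting point is Liu's paper \cite{L2}. Using the calculus of \cite{L1} and computer algebra, it expresses the curvature of a perturbed Dirac operator on $M_\theta$, for even $m=\dim M\ge4$, through derivatives of order $(m-4)/2$ of two rational functions. It also derives functional relations between the resulting local curvature functions. For scalar Laplacians, formulas in all dimensions were found later in \cite{L3,L4,GK}, and the higher heat coefficients on tori in \cite{NSZ}. Iochum and Masson \cite{IM} computed the second coefficient of a general nonminimal Laplace type operator on a vector bundle; see also \cite{KS} for matrix conformal factors. Less is known about the curvature as a nonlinear map. On the two torus \cite{CM} and the four torus \cite{FK2} the flat metric is the extremum of a spectral functional, and Rosenberg \cite{Ro} solved some semilinear model equations on the two torus.

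Let us fix the basic notions. A metric in the conformal class is an operator $D_h=e^{h/2}De^{h/2}$ with $h=h^*\in\A=C^\infty(M_\theta)$. We write throughout
\[
n=m-2,\qquad \rho=e^{-h},\qquad \sigma=\rho^{\,n}.
\]
The second heat coefficient of $D_h^2$ has a density $\cR_h\in\A$. Table \ref{tab} lists the quantities derived from it.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|}\hline
Riemannian manifold & Connes--Landi manifold\\ \hline
$g'=\rho^2g$ & $D_h=\rho^{-1/2}D\rho^{-1/2}$\\
$S_{g'}\,\rho^m$ & $\cR_h$, see \eqref{eq:defR}\\
$S_{g'}$ & $\cS_h=\rho^{-m/2}\cR_h\rho^{-m/2}$\\
$\int S_{g'}\,d\mathrm{vol}_{g'}$ & the action $E=\varphi(\cR_h)$\\
$S_{g'}\,\rho^2$ & $\cG_h$, the gradient of $E$ in $\sigma$, see \eqref{eq:defG}\\ \hline
\end{tabular}
\medskip
\caption{The scalar curvature and its normalizations.}\label{tab}
\end{table}

Our first result, Theorem \ref{thm:formula}, holds for every $m\ge2$:
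\[
\cR_h=S\rho^{\,n}-2\rho^{1/2}\big(K_\rho(\Delta\rho)+H_\rho(\nabla\rho,\nabla\rho)\big)\rho^{1/2}.
\]
Here $K$ and $H$ are the short expressions \eqref{eq:K} and \eqref{eq:H} in the divided differences of one function. The function $K$ is a Riemannian metric on the cone of positive elements, and the functional relation says that $H$ is its Christoffel symbol. Removing the parity restriction alone is within reach of the methods of \cite{L3,IM}. What matters below is the closed form.

The second result, Theorem \ref{thm:bij}, inverts this formula. For every $m\ge4$, with no hypothesis on $M$ or $\theta$,
\[
\A_{\mathrm{sa}}/\R\longrightarrow\A_{\mathrm{sa}}/\R,\qquad h\longmapsto\cG_h,
\]
is a bijection. For $m=3$ it is not onto as soon as $\A$ has a nontrivial projection. The third result, Theorem \ref{thm:KW}, extends the trichotomy of Kazdan and Warner \cite{KW} for conformal classes to all $M_\theta$ with $m\ge3$. For example, if one metric in the class has $\cR_h>0$, then every positive invertible element is some $\cR_h$.

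For $\theta=0$ the bijection amounts to the existence and simplicity of the ground state of a Schr\"odinger operator. For $\theta\neq0$ and $m\ge5$ one has to solve a system of harmonic map type with values in a $C^*$-algebra. Uniqueness comes from the convexity of $E$ in $\sigma$ (Theorem \ref{thm:convex}). For existence we combine a maximum principle with the Leray--Schauder degree, as in \cite{Ro}. The main difficulty is a gradient estimate in operator norm. We derive it from a Liouville theorem for operator valued maps (Proposition \ref{prop:Liouville}). We do not treat the inverse problem for $m=2$, nor the critical equation $\cS_h=1$.

The paper is organized as follows. Section \ref{sec:not} fixes notations and Section \ref{sec:main} states the results. Section \ref{sec:EH} derives the formula from the action and proves convexity. The estimates occupy Section \ref{sec:est}, and the equations are solved in Section \ref{sec:solve}. The positivity properties of $H/K$ are proved in Appendix \ref{app}.

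\section{Notations for the deformed manifolds}\label{sec:not}

\subsection{The deformed algebra}
Let $(M,g)$ be a closed connected spin manifold of dimension $m\ge2$, with scalar curvature $S$, Dirac operator $D$ and spinor rank $d$. We put $\Delta=\nabla^i\nabla_i$. A torus $\mathbb T^N$ acts by isometries, and after passing to a finite cover it acts on spinors. For a skew matrix $\theta$, let $\B=C(\mathbb T^N_\theta)$. It is generated by unitaries with $U^rU^l=e^{i\pi\langle\theta r,l\rangle}U^{r+l}$, $r,l\in\mathbb Z^N$, and has a canonical faithful trace $\tau$.

Decompose a function into weight components, $f=\sum f_r$. The map $f\mapsto\sum f_rU^r$ identifies $\A=C^\infty(M_\theta)$ with the smooth equivariant maps $M\to\B$ under the pointwise product \cite{CDV}. We write $\|f\|$ for the supremum norm, and $f>0$ if $f$ is positive and invertible. The functional $\varphi(f)=\int_M\tau(f)\,d\mathrm{vol}$ is a faithful trace. It gives an $L^2$ inner product on $\B$-valued one-forms. Invariant functions, such as $S$, are central. Only scalars are fixed by the torus in $\B$, so
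\begin{equation}\label{eq:erg}
\int_Mf\,d\mathrm{vol}=\varphi(f)\cdot1\qquad(f\in\A).
\end{equation}
In particular, $\nabla f=0$ implies that $f$ is a scalar.

The interior estimates $C^0\to C^{1,\alpha}$ and $C^{j,\alpha}\to C^{j+2,\alpha}$ for $\Delta$ hold for maps into any Banach space, as one sees by applying linear functionals. For equivariant maps the embedding $C^{1,\alpha}\subset C^1$ is compact. Indeed, on a bounded subset of $C^{1,\alpha}$ the Fej\'er means over $\mathbb T^N$ converge uniformly, and each takes values in a finite dimensional subspace of $\B$. The Arzel\`a--Ascoli theorem gives compactness in $C^0$, and interpolation gives it in $C^1$.

\subsection{Functional calculus and kernels}
We use the calculus of \cite{Le}. For self-adjoint $\rho$ and smooth functions $\psi(a,c)$ and $\psi(a,b,c)$, the expressions $\psi_\rho(X)$ and $\psi_\rho(X,Y)$ are defined by
\[
f_0(a)f_1(c)\mapsto f_0(\rho)Xf_1(\rho),\qquad f_0(a)f_1(b)f_2(c)\mapsto f_0(\rho)Xf_1(\rho)Yf_2(\rho),
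\]
extended by Fourier integrals. In $\psi_\rho(\nabla\rho,\nabla\rho)$ the indices are contracted with $g^{-1}$. Square brackets denote divided differences, for example $\psi([a,b],c)=(\psi(a,c)-\psi(b,c))/(a-b)$. The rules of differentiation are (see \cite{Le} and \cite[\S2.3]{GK})
\begin{equation}\label{eq:chain}
\begin{aligned}
\nabla f(\rho)&=f[a,c]_\rho(\nabla\rho),\qquad
\Delta f(\rho)=f[a,c]_\rho(\Delta\rho)+2f[a,b,c]_\rho(\nabla\rho,\nabla\rho),\\
\nabla\psi_\rho(X)&=\psi_\rho(\nabla X)+\psi([a,b],c)_\rho(\nabla\rho,X)+\psi(a,[b,c])_\rho(X,\nabla\rho).
\end{aligned}
\end{equation}

We write $\psi\succeq0$ if $\psi(a,c)$ is a positive semidefinite kernel. In that case $\psi_\rho$ is a positive map. If $\psi(\cdot,b,\cdot)\succeq0$ for every $b$, then $\psi_\rho(X,X)\ge0$ for $X=X^*$. Both facts are clear when $\rho$ has finite spectrum, and follow in general by norm approximation in a Hilbert space representation. On $L^2$, left and right multiplication by $\rho$ are commuting self-adjoint operators. Hence a pointwise inequality $\psi\ge0$ gives $\langle X,\psi_\rho(X)\rangle\ge0$.

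\section{The scalar curvature in a conformal class}\label{sec:main}

\subsection{Local curvature functions}
Let $F$ be a function on $(0,\infty)$ with $F'''(r)=12(m-1)r^{m-3}$. One can take $F=\frac{12}{mn}r^m$ for $m\ge3$ and $F=6r^2\log r$ for $m=2$. Define
\begin{align}
K(a,c)&=\frac{F[a,a,c,c]}{a+c}=\frac{12(m-1)}{a+c}\int_0^1y(1-y)\big(ya+(1-y)c\big)^{m-3}dy,\label{eq:K}\\
H(a,b,c)&=\frac{4bF[a,a,b,c,c]+(a-b)(c-b)F[a,a,b,b,c,c]-2bK(a,c)}{(a+b)(b+c)}.\label{eq:H}
\end{align}
Note that $K>0$. For example:
\[
\begin{array}{lll}
m=3:& K=4/(a+c),& H=-8b/\big((a+b)(b+c)(a+c)\big),\\
m=4:& K=3,& H=0,\\
m=6:& K=2a^2+ac+2c^2,& H=a+3b+c.
\end{array}
\]

\subsection{The modular scalar curvature}
By \cite{L1} there is an expansion $\Tr(fe^{-tD_h^2})\sim\sum_jV_j(f,D_h^2)t^{(j-m)/2}$. We define $\cR_h$ by
\begin{equation}\label{eq:defR}
V_2(f,D_h^2)=-\frac{d}{12(4\pi)^{m/2}}\,\varphi(f\cR_h)\qquad(f\in\A).
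\end{equation}
This is the density $R_{D_h}$ of \cite{L2}, multiplied by the constant that makes $\cR_0=S$.

\begin{thm}\label{thm:formula}
For every $m\ge2$ and every $h\in\A_{\mathrm{sa}}$,
\begin{equation}\label{eq:formula}
\cR_h=S\rho^{\,n}-2\rho^{1/2}\big(K_\rho(\Delta\rho)+H_\rho(\nabla\rho,\nabla\rho)\big)\rho^{1/2}.
\end{equation}
\end{thm}

\begin{rem}
Put $b=s^{-1/2}$ and $c=(st)^{-1/2}$. After the substitution $\rho=k^{-1}$, the theorem gives for the functions of \cite{L2}
\[
K^{(m)}_{\Delta_k}(s)=-\tfrac16\Gamma(\tfrac m2)\,b^2K(1,b),\qquad
H^{(m)}_{\Delta_k}(s,t)=\tfrac16\Gamma(\tfrac m2)\,bc^2\big(2K(1,c)+bH(1,b,c)\big).
\]
These agree with the expressions listed there for $m=4,6,8$.
\end{rem}

\subsection{Prescribing the curvature}
Let $m\ge3$ and $Q(a,c)=(a^n-c^n)/(a-c)$. Since $Q>0$, there is a unique $\cG_h\in\A_{\mathrm{sa}}$ with
\begin{equation}\label{eq:defG}
\cR_h=\frac1n\sum_{j=1}^n\rho^{\,j-1/2}\,\cG_h\,\rho^{\,n-j+1/2}=\frac1n\,\rho^{1/2}Q_\rho(\cG_h)\rho^{1/2}.
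\end{equation}
It does not change when a constant is added to $h$. Like the Gaussian curvature of \cite{CM}, it is a gradient; see \eqref{eq:dE}.

\begin{thm}\label{thm:bij}
Let $m\ge4$. For every $V\in\A_{\mathrm{sa}}$ there are a unique $\mu\in\R$ and an $h\in\A_{\mathrm{sa}}$, unique up to an additive constant, such that $\cG_h=V+\mu$.

If $m=3$ and $\A$ contains a projection other than $0$ and $1$, then there is a $V\in\A_{\mathrm{sa}}$ for which no such $h$ and $\mu$ exist.
\end{thm}

The second statement applies, for instance, to three tori with Powers--Rieffel projections.

Let $\lambda_1$ be the lowest eigenvalue of the conformal Laplacian $-\frac{4(m-1)}{n}\Delta+S$ of the undeformed manifold, and let $u>0$ be its eigenfunction. As $\lambda_1$ is simple, $u$ is invariant. The Einstein--Hilbert action is $E=\varphi(\cR_h)$. Following \cite{L2}, we define $\grad_hE$ by $\dot E=\varphi(\dot h\grad_hE)$.

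\begin{thm}\label{thm:KW}
Let $m\ge3$. Then $E\ge\lambda_1\varphi(\sigma)$, with equality exactly for $\sigma\in\R_{>0}u^2$. Moreover:
\begin{enumerate}
\item If $\lambda_1>0$, every $V>0$ in $\A$ equals $\cR_h$ for some $h$. It also equals $-\grad_hE$ for exactly one $h$.
\item If $\lambda_1=0$, then $\cR_h=0$ exactly for $\sigma\in\R_{>0}u^2$.
\item If $\lambda_1<0$, every $V<0$ in $\A$ equals $\cS_h$ for some $h$. For $V=-1$ the solution is unique, and it is an invariant function.
\end{enumerate}
Conversely, if some $h$ satisfies $0\ne\cR_h\ge0$, or $\cR_h=0$, or $0\ne\cR_h\le0$, then $\lambda_1$ is positive, zero or negative, respectively.
\end{thm}

In particular, on a flat noncommutative torus of any dimension $m\ge3$, either of the inequalities $\cR_h\ge0$ and $\cR_h\le0$ forces $h$ to be a scalar.

\section{The Einstein--Hilbert action}\label{sec:EH}

\subsection{The internal relation between $K$ and $H$}

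\begin{lem}\label{lem:rel}
We have $H(a,b,c)=K([a,b],c)+K(a,[b,c])-K([a,c],b)$.
\end{lem}

\begin{proof}
Both sides are linear in $F$. By Cauchy's formula it suffices to take $F(r)=(z-r)^{-1}$, for which $F[r_0,\dots,r_j]=\prod_i(z-r_i)^{-1}$. Put $\Pi=F[a,a,b,b,c,c]/((a+b)(b+c)(a+c))$ and $\Lambda=ab+bc+ca-2z(a+b+c)+z^2$. Taking the divided difference of the cubic $(z-r)^2(r+c)$ gives
\[
K([a,b],c)=-\Pi\,(a+b)(a^2+b^2+\Lambda).
\]
The other two terms are obtained by permuting the variables. The three terms combine to
\[
\Pi\,\Big((a+c)\big(4b(z-b)+(a-b)(c-b)\big)-2b(z-b)^2\Big),
\]
which is \eqref{eq:H}.
\end{proof}

\subsection{Variation of the action}
We first record the general shape of $\cR_h$. It comes from the symbolic calculus, as in \cite{L1,L2} and \cite[\S2]{IM}.

\begin{lem}\label{lem:shape}
There are smooth functions $\kappa$ and $\eta$, depending only on $m$, such that
\[
\cR_h=S\rho^{\,n}+\kappa_\rho(\Delta\rho)+\eta_\rho(\nabla\rho,\nabla\rho).
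\]
The same formula holds for any smooth map $\rho$ from $M$ to positive matrices, with $\varphi=\int\tr$. For fixed $a,b,c$, the values of $\kappa$ and $\eta$ extend to entire functions of $m$ bounded by $C(1+|m|)^Ce^{C|\operatorname{Re}m|}$.
\end{lem}

\begin{proof}
The deformation of an operator $T=\sum T_r$ on spinors corresponds, multiplicatively, to the operator $\sum T_r\otimes U^r$ with coefficients in $\B$. If $T$ is smoothing, its deformation has trace $\Tr T_0$. This is the integral of $\tr\otimes\tau$ of the kernel of $\sum T_r\otimes U^r$ over the diagonal. So the heat coefficients are given by Seeley's parametrix with coefficients in $\B$, by the same formulas as for matrices.

With $k=\rho^{-1}$ and Clifford multiplication $\mathbf c$, we have $D_h^2=k^{-1/2}(k^2D^2+k\,\mathbf c(dk)D)k^{1/2}$. Use normal coordinates and a synchronous frame. The second coefficient at the origin is an integral in $\xi$ and $\lambda$ of finitely many words. Each word contains resolvents $(k^2|\xi|^2-\lambda)^{-1}$, powers of $k^{1/2}$, components of $\xi$, and an even number of Clifford generators. By homogeneity it also contains one curvature component, or one second derivative of $k$, or two first derivatives of $k$. The $\xi$-integral and the normalized spinor trace contract all indices in pairs. The curvature is central, so it contributes a constant times $S\rho^{\,n}$, and the case $\rho=1$ shows that the constant is $1$. The other words give $\kappa$ and $\eta$. Each contributes a polynomial in $m$, times a monomial in $a^{\pm1/2},b^{\pm1/2},c^{\pm1/2}$, times the integral of $(\sum_iy_ia_i^{-2})^{-m/2-j}$ over a simplex, where $a_i\in\{a,b,c\}$. This proves the last claim.
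\end{proof}

\begin{prop}\label{prop:E}
For $m\ge3$ we have $E=\varphi(S\rho^{\,n})+n\langle\nabla\rho,K_\rho(\nabla\rho)\rangle$. Moreover,
\begin{equation}\label{eq:W}
W(a,c):=n(a-c)^2K(a,c)=\frac{12}m\Big((m-1)\frac{a^{m-1}+c^{m-1}}{a+c}-\frac{a^{m-1}-c^{m-1}}{a-c}\Big).
\end{equation}
\end{prop}

\begin{proof}
Identity \eqref{eq:W} follows from $(a-c)^2F[a,a,c,c]=F'(a)+F'(c)-2F[a,c]$. Lemma \ref{lem:shape}, the trace property and integration by parts give $E=\varphi(S\rho^{\,n})+\langle\nabla\rho,\Phi_\rho(\nabla\rho)\rangle$ with a universal symmetric function $\Phi$. We determine $\Phi$ from one example.

On the flat torus $(\R/2\pi\mathbb Z)^m$ take $\rho=e^{ix_1J}\rho_0e^{-ix_1J}$, where $\rho_0=\operatorname{diag}(a,c)$ and $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The action per unit volume is $2(a-c)^2\Phi(a,c)$. After conjugation by $e^{ix_1J}$, the operator $D_h$ has the constant symbol $A(\xi)+B$, where
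\[
A(\xi)=\textstyle\sum_j\xi_j\mathbf e_j\otimes\rho_0^{-1},\qquad B=(ac)^{-1/2}\,\mathbf e_1\otimes J,
\]
and the $\mathbf e_j$ are self-adjoint Clifford generators. Let $f(r)=e^{-r^2}$. By Poisson summation, the heat trace per unit volume is asymptotic to $(2\pi)^{-m}t^{-m/2}\int\tr f(A(\xi)+\sqrt t\,B)\,d\xi$.

In an eigenbasis of $A(\xi)$, with eigenvalues $\alpha_i$, the coefficient of $t$ in the integrand is $\frac12\sum f'[\alpha_i,\alpha_j]|B_{ij}|^2$. The eigenvalues are $\pm r/a$ and $\pm r/c$, where $r=|\xi|$. The spectral projections $p_\pm$ of $\sum\xi_j\mathbf e_j$ satisfy
\[
\tr(p_\pm\mathbf e_1p_\pm\mathbf e_1)=\tfrac d2\,\xi_1^2/r^2,\qquad \tr(p_\pm\mathbf e_1p_\mp\mathbf e_1)=\tfrac d2(1-\xi_1^2/r^2).
\]
After averaging over the sphere, $V_2$ per unit volume is therefore
\[
\frac{d\,|\mathbb S^{m-1}|}{(2\pi)^m\,ac}\int_0^\infty\Big(\frac1m f'\Big[\frac ra,\frac rc\Big]+\frac{m-1}m f'\Big[\frac ra,-\frac rc\Big]\Big)r^{m-1}dr .
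\]
Since $\int_0^\infty f'(r/a)r^{m-2}dr=-\Gamma(m/2)a^{m-1}$, this equals $-\frac{d}{12}(4\pi)^{-m/2}\cdot2W(a,c)$. Hence $\Phi=nK$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
As in \cite{CM,L2}, we vary the action in two ways. Let $m\ge3$ and $f=\rho^{-1/2}\dot\rho\rho^{-1/2}$. By cyclicity, the variation of $\Tr e^{-tD_h^2}$ is $-2t\,\partial_t\Tr(fe^{-tD_h^2})$. Comparing the coefficients of $t^{-n/2}$, and using $\dot\sigma=Q_\rho(\dot\rho)$, we get
\begin{equation}\label{eq:dE}
\dot E=n\,\varphi(\dot\rho\,\rho^{-1/2}\cR_h\rho^{-1/2})=\varphi(\cG_h\dot\sigma).
\end{equation}
On the other hand, by \eqref{eq:chain} and cyclicity, the variation of $\langle\nabla\rho,K_\rho(\nabla\rho)\rangle$ is
\[
2\langle\nabla\dot\rho,K_\rho(\nabla\rho)\rangle+2\varphi\big(\dot\rho\,K([a,c],b)_\rho(\nabla\rho,\nabla\rho)\big).
\]
Integration by parts and Lemma \ref{lem:rel} turn this into $-2\varphi\big(\dot\rho\,(K_\rho(\Delta\rho)+H_\rho(\nabla\rho,\nabla\rho))\big)$. Proposition \ref{prop:E} and \eqref{eq:dE} now give \eqref{eq:formula} for $m\ge3$.

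This argument also applies to arbitrary matrix valued $\rho$. So $\kappa=-2\sqrt{ac}\,K$ and $\eta=-2\sqrt{ac}\,H$ for all integers $m\ge3$. By the Hermite--Genocchi formula, $K$ and $H$ are entire in $m$ and obey the bound in Lemma \ref{lem:shape}. Carlson's theorem extends both identities to all $m$, in particular to $m=2$.
\end{proof}

\subsection{Convexity}
From now on $m\ge3$, and we also regard $E$ and $\cG$ as functions of $\sigma$. By \eqref{eq:defG}, $E(\sigma)=\varphi(\cG(\sigma)\sigma)$.

\begin{thm}\label{thm:convex}
There is a finite positive measure $\nu$ on $(0,\infty)$ such that
\begin{equation}\label{eq:nu}
w(s,t):=\frac{W(s^{1/n},t^{1/n})}{(s-t)^2}=\int\frac{d\nu(\lambda)}{s+\lambda t}.
\end{equation}
The action is convex in $\sigma$. More precisely,
\begin{equation}\label{eq:convex}
E(\sigma')\ge\varphi\big(\cG(\sigma)\,\sigma'\big)\qquad(\sigma,\sigma'>0).
\end{equation}
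If $m\ge4$, or if $\sigma$ is an invariant function, then equality holds only for $\sigma'\in\R_{>0}\sigma$.
\end{thm}

Formula \eqref{eq:nu} says that $w$ defines a monotone metric in the sense of Petz \cite{Pe}. The passage from such a formula to convexity is familiar in quantum information theory; compare \cite{LR}.

\begin{proof}
For $m=3$ we have $w=4/(s+t)$, so $\nu=4\delta_1$. Let $m\ge4$. With $a=s^{1/n}$, formula \eqref{eq:W} reads
\[
w(s,1)=\frac{12}m\Big(\frac{ns}{(s-1)^2}+\frac1{1-s}\Big(\frac{m-1}{a+1}+\frac1{a-1}\Big)\Big).
\]
This function is holomorphic on $\mathbb C\setminus(-\infty,0]$, the singularity at $s=1$ being removable. It is continuous up to each side of the cut and is $O(1/|s|)$ at infinity. Cauchy's formula and homogeneity give \eqref{eq:nu} with
\[
\frac{d\nu}{d\lambda}=-\frac1\pi\operatorname{Im}w(-\lambda+i0,1)
=-\frac{12}{m\pi(1+\lambda)}\operatorname{Im}\Big(\frac{m-1}{a+1}+\frac1{a-1}\Big),\qquad a=\lambda^{1/n}e^{i\pi/n}.
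\]
This density is integrable, and it is strictly positive because $\operatorname{Im}a>0$.

Let $\cM_\lambda X=\sigma X+\lambda X\sigma$. This is a positive invertible operator on $L^2$ one-forms. Put $X_\lambda=\cM_\lambda^{-1}\nabla\sigma$. Since $\nabla\sigma=Q_\rho(\nabla\rho)$, Proposition \ref{prop:E} becomes
\begin{equation}\label{eq:Esigma}
E(\sigma)=\varphi(S\sigma)+\langle\nabla\sigma,w_\sigma(\nabla\sigma)\rangle=\varphi(S\sigma)+\int\langle\nabla\sigma,\cM_\lambda^{-1}\nabla\sigma\rangle\,d\nu.
\end{equation}
Define $\cM'_\lambda$ and $X'_\lambda$ from $\sigma'$ in the same way, and consider the linear functional
\begin{equation}\label{eq:ell}
\ell(\sigma')=\varphi(S\sigma')+\int\big(2\operatorname{Re}\langle X_\lambda,\nabla\sigma'\rangle-\langle X_\lambda,\cM'_\lambda X_\lambda\rangle\big)d\nu.
\end{equation}
Completing the square gives
\[
E(\sigma')-\ell(\sigma')=\int\langle X'_\lambda-X_\lambda,\cM'_\lambda(X'_\lambda-X_\lambda)\rangle\,d\nu\ge0.
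\]
The difference vanishes at $\sigma'=\sigma$. So $\ell$ is the differential of $E$ at $\sigma$, and \eqref{eq:dE} gives \eqref{eq:convex}.

Equality means $X'_\lambda=X_\lambda$ on the support of $\nu$. If $m\ge4$, we let $\lambda\to0$ and get $\sigma'^{-1}\nabla\sigma'=\sigma^{-1}\nabla\sigma$. If $\sigma$ is invariant, then $X_\lambda=(1+\lambda)^{-1}\nabla\log\sigma$ is scalar valued, and we get the same relation. Hence $\nabla(\sigma'\sigma^{-1})=0$, and $\sigma'\sigma^{-1}$ is a scalar by \eqref{eq:erg}.
\end{proof}

\section{A priori estimates}\label{sec:est}

\subsection{The equation and its kernel}
Put
\[
\gamma_b(a,c)=\gamma(a,b,c)=\frac{H(a,b,c)}{K(a,c)},\qquad \omega=\frac{Q}{2nK},\qquad
\cT(\rho)=\Delta\rho+\gamma_\rho(\nabla\rho,\nabla\rho).
\]
By \eqref{eq:formula} and \eqref{eq:defG},
\begin{equation}\label{eq:T}
\cT(\rho)=\omega_\rho(S-\cG_h)=\Big(\frac1{2\sqrt{ac}\,K}\Big)_{\!\rho}(S\rho^{\,n}-\cR_h).
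\end{equation}
For a kernel $\psi$, let $\psi^z(a,c)=\psi([a,z],[c,z])$. We write $\psi\lesssim\psi'$ if $\psi\preceq C\psi'$, with $C$ locally uniform in the parameters $b,z>0$.

\begin{lem}\label{lem:kernel}
Let $\varsigma=-1$ for $m=3$ and $\varsigma=1$ for $m\ge4$. For all $b,z>0$:
\begin{enumerate}
\item $\varsigma\gamma_b\succeq0$;
\item $\varsigma\gamma_b^z\lesssim\varsigma\gamma_b$;
\item $(z-b)\gamma_b(z,z)<2$;
\item $\frac m{24n}(a+c)-\omega(a,c)\succeq0$ if $m\ge4$.
\end{enumerate}
\end{lem}

The proof is in Appendix \ref{app}.

\subsection{The maximum principle}

\begin{lem}\label{lem:max}
Let $z$ be the largest (respectively smallest) point of the spectrum of $\rho\in\A$, $\rho>0$. Then there are $x\in M$ and a unit vector $v$ in a representation of $\B$ such that $\rho(x)v=zv$ and $\langle v,\cT(\rho)(x)v\rangle\le0$ (respectively $\ge0$).
\end{lem}

\begin{proof}
Choose $x$ with $z\in\operatorname{spec}\rho(x)$, and a state with value $z$ on $\rho(x)$. Its GNS vector $v$ satisfies $\rho(x)v=zv$. Let $x_i(t)$ be geodesics from $x$ in orthonormal directions, and let $\rho_i,\rho_{ii}$ be the first two derivatives of $\rho(x_i(t))$ at $0$. By Lemma \ref{lem:kernel}(3), the function
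\[
\phi(b)=\frac{\gamma_b(z,z)}{2+\sqrt{4-2(z-b)\gamma_b(z,z)}}
\]
is real and smooth. It satisfies $4\phi-2(z-b)\phi^2=\gamma_b(z,z)$. Put $v_i(t)=v+t\,\phi(\rho(x))\rho_iv$. The function $\langle v_i(t),(\rho(x_i(t))-z)v_i(t)\rangle$ has a maximum (respectively minimum) at $t=0$. Its second derivative there is
\[
\langle v,\rho_{ii}v\rangle+\big\langle\rho_iv,\big(4\phi(\rho)-2(z-\rho)\phi(\rho)^2\big)\rho_iv\big\rangle
=\big\langle v,\big(\rho_{ii}+\gamma_\rho(\rho_i,\rho_i)\big)v\big\rangle.
\]
Summing over $i$ proves the lemma.
\end{proof}

\subsection{A Liouville theorem and the gradient estimate}

\begin{prop}\label{prop:Liouville}
Let $\rho$ be a smooth map from $\R^m$ to the bounded operators on a Hilbert space $\mathfrak H$, with $\Lambda^{-1}\le\rho\le\Lambda$ for some $\Lambda>1$. If $\cT(\rho)=0$, then $\rho$ is constant.
\end{prop}

\begin{proof}
If $m=3$, replace $\rho$ by $-\rho$ and $\gamma(a,b,c)$ by $-\gamma(-a,-b,-c)$. In all cases the spectra of $\rho$ then lie in a compact subset of an open interval on which Lemma \ref{lem:kernel}(1)--(3) hold with $\varsigma=1$.

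\emph{Step 1: the value at infinity.} By (1), $\Delta\rho\le0$. So each $\langle v,\rho v\rangle$ is bounded and superharmonic. Its averages over balls decrease, as the radius grows, to a limit which does not depend on the center. The limits define a self-adjoint operator $\rho_\infty$ with $Z(x):=\rho(x)-\rho_\infty\ge0$. Since $|Zv|^2\le\|Z\|\langle v,Zv\rangle$, the averages of $|Zv|^2$ over large balls tend to $0$ for every $v$.

Let $\mathfrak H_0$ be the space of all $v$ with $Z(x)\rho_\infty^jv=0$ for all $x$ and all $j\ge0$. It reduces $\rho_\infty$ and every $\rho(x)$, and $\rho$ is constant on it. Passing to its orthogonal complement, we assume that $\mathfrak H_0=0\ne\mathfrak H$ and derive a contradiction.

\emph{Step 2: a subharmonic function of $\rho$.} Let $z_0=\sup_x\max\operatorname{spec}\rho(x)$. Take $z>z_0$ close to $z_0$, and put $R(a)=(z-a)^{-1}$. By (1) we can write $\gamma_b(a,c)=\langle\Psi(c),\Psi(a)\rangle$ with a Hilbert space valued function $\Psi$. Then $R(a)\Psi(a)=R(a)\Psi(z)-\Psi[a,z]$, so for $\eps>0$
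\[
R(a)R(c)\gamma_b(a,c)\preceq(1+\eps)\gamma_b(z,z)R(a)R(c)+(1+\eps^{-1})\gamma_b^z(a,c).
\]
By (3) and compactness, we can fix $\eps$ so that $(1+\eps)\gamma_b(z,z)\le2R(b)$ for all such $z$ and all $b$ in the spectra. By (2), the right side is then at most $2R(a)R(b)R(c)+A\gamma_b(a,c)$, with $A>0$ independent of $z$ and $b$. Therefore, by \eqref{eq:chain},
\[
\Delta\big(R(\rho)-A\rho\big)=\big(2R(a)R(b)R(c)-R(a)R(c)\gamma+A\gamma\big)_\rho(\nabla\rho,\nabla\rho)\ge0.
\]

\emph{Step 3: the top of the spectrum.} Put $R_\infty=R(\rho_\infty)$. We have
\[
R(\rho)-R_\infty=R(\rho)ZR_\infty=R_\infty ZR_\infty+R_\infty ZR(\rho)ZR_\infty.
\]
By the first equality and Step 1, the averages of $R(\rho)-A\rho$ over large balls converge weakly to $R_\infty-A\rho_\infty$. The second equality and subharmonicity now give
\begin{equation}\label{eq:RZR}
R_\infty Z(x)R_\infty\le R(\rho(x))-R_\infty\le AZ(x).
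\end{equation}
By iteration, $R_\infty^jZR_\infty^j\le A^jZ$ for all $j$. Let $v$ lie in the spectral subspace where $R_\infty\ge\sqrt{2A}$. Testing on $R_\infty^{-j}v$ gives $\langle v,Zv\rangle\le2^{-j}\|Z\||v|^2$, so $Zv=0$. This subspace is invariant under $\rho_\infty$, so it lies in $\mathfrak H_0=0$. Hence $R_\infty\le\sqrt{2A}$. By \eqref{eq:RZR},
\[
(z-z_0)^{-1}=\sup_x\|R(\rho(x))\|\le\sqrt{2A}+A\sup_x\|Z(x)\|.
\]
This is false for $z$ close to $z_0$.
\end{proof}

\begin{prop}\label{prop:grad}
For every $\Lambda>1$ there is an $L$ such that $\|\nabla\rho\|<L$ for all $\rho\in\A$ with $\Lambda^{-1}\le\rho\le\Lambda$ and $\|\cT(\rho)\|\le\Lambda$.
\end{prop}

\begin{proof}
We use the usual blow-up argument. Suppose that $L_j=\|\nabla\rho_j\|\to\infty$, and that the supremum is attained at $x_j$. Identify $T_{x_j}M$ with $\R^m$ and put $\tilde\rho_j(y)=\rho_j(\exp_{x_j}(y/L_j))$. The rescaled metrics converge smoothly to the Euclidean metric on compact sets. With respect to them, $\|\nabla\tilde\rho_j\|\le1=\|\nabla\tilde\rho_j(0)\|$ and $\|\cT(\tilde\rho_j)\|\le\Lambda L_j^{-2}$. So the Laplacians are bounded, and the $\tilde\rho_j$ are bounded in $C^{1,\alpha}_{\mathrm{loc}}$.

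The sequence thus defines a $C^{1,\alpha}_{\mathrm{loc}}$ map $\tilde\rho$ from $\R^m$ to the $C^*$-algebra $\ell^\infty(\B)/c_0(\B)$. It satisfies $\Lambda^{-1}\le\tilde\rho\le\Lambda$ and $\nabla\tilde\rho(0)\ne0$. It solves $\cT(\tilde\rho)=0$ weakly, so it is smooth. In a faithful representation this contradicts Proposition \ref{prop:Liouville}.
\end{proof}

\subsection{The Harnack inequality}

\begin{prop}\label{prop:Harnack}
Let $m\ge4$. If $\|S-\cG_h\|\le C_0$, then $\|\rho\|\,\|\rho^{-1}\|\le C$, where $C$ depends on $C_0$ but not on $h$.
\end{prop}

\begin{proof}
We may scale so that $\|\rho\|=1$. Put $Y=S-\cG_h$.

\emph{Step 1: a lower bound for $\varphi(\rho)$, by Moser iteration.} Let $q\ge2$. Differentiating \eqref{eq:Esigma} along $\sigma+\eps\sigma^q$ and using \eqref{eq:dE} gives $-\varphi(Y\sigma^q)=\langle\nabla\sigma,\psi_\sigma(\nabla\sigma)\rangle$, where
\[
\psi(s,t)=\int\Big(2\,\frac{s^q-t^q}{s-t}-\frac{s^q+\lambda t^q}{s+\lambda t}\Big)\frac{d\nu(\lambda)}{s+\lambda t}.
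\]
The bracket is at least $\max(s,t)^{q-1}$, and $w(s,t)\ge w(1,1)/\max(s,t)$. Hence
\[
\psi(s,t)\ge w(1,1)\max(s,t)^{q-2}\ge\frac{4w(1,1)}{q^2}\Big(\frac{s^{q/2}-t^{q/2}}{s-t}\Big)^2,
\]
so that $\|\nabla\sigma^{q/2}\|_2^2\le Cq^2\varphi(\sigma^q)$.

The $L^2$ Sobolev norms on $\A$ are those of $M$. For large $l$ we have $\|f\|\le\sum_r\sup|f_r|\le C\|f\|_{H^l}$. Complex interpolation with $H^0=L^2(\varphi)$ gives $H^1\subset L^{2\chi}(\varphi)$, where $\chi=l/(l-1)>1$. Therefore $\|\sigma\|_{q\chi}\le(Cq^2)^{1/q}\|\sigma\|_q$. Iterating from $q=2$ gives $1=\|\sigma\|\le C\|\sigma\|_2$, because $\varphi$ is faithful. Thus $\varphi(\rho)\ge\varphi(\sigma^2)\ge\delta$, with $\delta>0$ independent of $h$.

\emph{Step 2: a lower bound for $\rho$.} The kernel in Lemma \ref{lem:kernel}(4) defines a positive map. By homogeneity this map sends $1$ to a fixed multiple of $\rho$, so it sends $Y$ to an element $\ge-C\rho$. Together with Lemma \ref{lem:kernel}(1) and \eqref{eq:T}, this gives
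\[
\Delta\rho\le\omega_\rho(Y)\le B\rho+\rho B,\qquad B=\tfrac m{24n}Y+\tfrac C2.
\]
Let $v$ be a unit vector in a faithful representation of $\B$. Let $x_t$ be Brownian motion from $x$ with generator $\Delta$ and transition density $p_t$. Solve $\dot v_t=-B(x_t)v_t$ with $v_0=v$. By It\^o's formula, $\langle v_t,\rho(x_t)v_t\rangle$ is a nonnegative supermartingale. For $t\le1$ we have $|v_t-v|\le Ct$. Hence, by \eqref{eq:erg},
\[
\langle v,\rho(x)v\rangle\ge\int_Mp_t(x,y)\big(\langle v,\rho(y)v\rangle-C't\big)_+dy\ge(\min p_t)\big(\delta-C't\operatorname{vol}(M)\big).
\]
A small fixed $t$ gives a positive lower bound, independent of $x$, $v$ and $h$.
\end{proof}

\section{Solving the curvature equations}\label{sec:solve}

\subsection{Existence between two barriers}
Consider a finite sum $N(\rho)=\sum_i(\psi_i)_\rho(V_i)$, where the $\psi_i$ are smooth, real and symmetric, and $V_i\in\A_{\mathrm{sa}}$. Functions of $\rho$ are included, with $V_i=1$. For a scalar $z$ we have $N(z)=\sum_i\psi_i(z,z)V_i$.

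\begin{prop}\label{prop:exist}
Suppose that $N(\Lambda)>0>N(\Lambda^{-1})$ for some $\Lambda>1$. Then $\cT(\rho)=N(\rho)$ has a solution $\rho\in\A$ with $\Lambda^{-1}<\rho<\Lambda$.
\end{prop}

\begin{proof}
Put $N_t(\rho)=tN(\rho)+(1-t)(\rho-1)$ for $0\le t\le1$. The solutions of $\cT(\rho)=N_t(\rho)$ are the fixed points of
\[
\Theta_t(\rho)=(1-\Delta)^{-1}\big(\rho+\gamma_\rho(\nabla\rho,\nabla\rho)-N_t(\rho)\big).
\]
In the Banach space of self-adjoint equivariant $C^1$ maps, let $\Omega=\{\Lambda^{-1}<\rho<\Lambda,\ \|\nabla\rho\|<L\}$. The homotopy $\Theta_t$ is compact on $\overline\Omega$, and its fixed points are smooth by elliptic regularity. By Proposition \ref{prop:grad} we can choose $L$ so that no fixed point has $\|\nabla\rho\|=L$.

If $\rho(x)v=zv$, then $\langle v,N_t(\rho)v\rangle=\langle v,N_t(z)v\rangle$ at $x$. Since $N_t(\Lambda)>0>N_t(\Lambda^{-1})$, Lemma \ref{lem:max} shows that the spectrum of a fixed point contains neither $\Lambda$ nor $\Lambda^{-1}$. So there are no fixed points on $\partial\Omega$. For $t=0$ the same lemma shows that $\rho=1$ is the only fixed point, and the derivative of $\Theta_0$ vanishes there. The Leray--Schauder degree is therefore $1$, and $\Theta_1$ has a fixed point in $\Omega$.
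\end{proof}

\subsection{Proof of Theorem \ref{thm:bij}}
\emph{Uniqueness.} Suppose that $\cG(\sigma')=\cG(\sigma)+\mu$. By \eqref{eq:convex}, $E(\sigma')\ge E(\sigma')-\mu\varphi(\sigma')$, so $\mu\ge0$. By symmetry $\mu=0$. Then equality holds in \eqref{eq:convex}, and $\sigma'\in\R_{>0}\sigma$.

\emph{Existence.} For $\eps>0$ consider the equation $\cG_h=V-\eps\log\rho$. By \eqref{eq:T} it reads
\[
\cT(\rho)=\omega_\rho(S-V+\eps\log\rho).
\]
Proposition \ref{prop:exist} applies with $\eps\log\Lambda=\|S-V\|+1$. It gives a solution $\rho_\eps$ with $\|\eps\log\rho_\eps\|\le\|S-V\|+1$. So $\cG$ is bounded along this family.

The element $\hat\rho_\eps=\rho_\eps/\|\rho_\eps\|$ has the same $\cG$ as $\rho_\eps$. Hence
\[
\cT(\hat\rho_\eps)=\omega_{\hat\rho_\eps}(S-V-\mu_\eps+\eps\log\hat\rho_\eps),\qquad \mu_\eps=-\eps\log\|\rho_\eps\|,
\]
and the numbers $\mu_\eps$ are bounded. Proposition \ref{prop:Harnack} gives $C^{-1}\le\hat\rho_\eps\le1$. Proposition \ref{prop:grad} then bounds $\hat\rho_\eps$ in $C^1$, and the equation bounds it in $C^{1,\alpha}$. Along a subsequence $\eps\to0$, we have $\mu_\eps\to\mu$ and $\hat\rho_\eps\to\rho>0$ in $C^1$. The limit solves $\cT(\rho)=\omega_\rho(S-V-\mu)$, so it is smooth. Thus $h=-\log\rho$ satisfies $\cG_h=V+\mu$.

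\emph{Dimension three.} Let $e\ne0,1$ be a projection in $\A$. Here $\nu=4\delta_1$. In \eqref{eq:ell} replace $X_1$ by $\nabla e$. This gives the functional $\ell(\sigma)=\varphi(V_0\sigma)$ with $V_0=S-8\Delta e-8\nabla^ie\,\nabla_ie$, and completing the square again shows that $\ell\le E$. Since $e\nabla e+(\nabla e)e=\nabla e$,
\[
E(e+\eps)=\varphi(S(e+\eps))+\frac{4\|\nabla e\|_2^2}{1+2\eps}\longrightarrow\ell(e)\qquad(\eps\to0).
\]
Take $V=V_0-(1-e)$, and suppose that $\cG(\sigma)=V+\mu$. Apply \eqref{eq:convex} to $\sigma'=e+\eps$ and let $\eps\to0$. This gives $\ell(e)\ge\ell(e)+\mu\varphi(e)$, so $\mu\le0$. Then
\[
E(\sigma)=\varphi((V+\mu)\sigma)\le\ell(\sigma)-\varphi((1-e)\sigma)<\ell(\sigma),
\]
which contradicts $\ell\le E$.\qed

\subsection{Proof of Theorem \ref{thm:KW}}
For the central element $\sigma=u^2$, formula \eqref{eq:formula} is the classical one, and it gives $\cG(u^2)=\lambda_1$. Applying \eqref{eq:convex} in both orders, we get
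\begin{equation}\label{eq:two}
\lambda_1\varphi(\sigma)\le E(\sigma)=\varphi(\cR_h),\qquad \varphi(\cG_hu^2)\le\lambda_1\varphi(u^2).
\end{equation}
By Theorem \ref{thm:convex}, equality holds in the first inequality exactly for $\sigma\in\R_{>0}u^2$. This proves the first assertion and (2).

The kernel $1/Q$ is the L\"owner kernel of the operator monotone function $s^{1/n}$, so $1/Q\succeq0$. Hence $0\ne\cR_h\ge0$ implies $0\ne\cG_h\ge0$. The three converse statements now follow from \eqref{eq:two}.

For (1) and (3) we change the background metric to $u^{4/n}g$. This metric is invariant, and its scalar curvature is $\lambda_1u^{-4/n}$. By the conformal covariance of $D$ (see \cite[\S3.1]{L2}), the pairs $(g,\rho)$ and $(u^{4/n}g,u^{-2/n}\rho)$ give operators that are equivalent under a unitary commuting with $\A$. So $E$ and $\cS_h$ are unchanged, while $\cR_h$ and $\grad_hE$ are multiplied by a positive invariant function. We may therefore assume that $S>0$ in (1) and that $S<0$ in (3).

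By \eqref{eq:dE}, the equation $\grad_hE=-V$ means $\cG_h=\frac1n\log[s,t]_\sigma(V)$. By \eqref{eq:T}, the three equations $\cR_h=V$, $\grad_hE=-V$ and $\cS_h=V$ all have the form $\cT(\rho)=N(\rho)$. Up to positive scalar factors, $N(z)$ equals
\[
Sz^n-V,\qquad nSz^n-V,\qquad S-z^2V,
\]
respectively. In each case $N(\Lambda)>0>N(\Lambda^{-1})$ for large $\Lambda$, and Proposition \ref{prop:exist} gives a solution.

It remains to prove the two uniqueness statements. The solutions of $\grad_hE=-V$ are the critical points of $E(\sigma)-\frac1n\varphi(V\log\sigma)$. This functional is strictly convex. Indeed, $E$ is convex, and the second derivative of $-\log\sigma$ in a direction $X=X^*\ne0$ is the nonzero positive element $2\int_0^\infty(\sigma+r)^{-1}X(\sigma+r)^{-1}X(\sigma+r)^{-1}dr$.

Finally, $\cS_h=-1$ means $\cG_h=-\rho^2$. For two solutions $\rho$ and $\rho'$, adding \eqref{eq:convex} in both orders gives $\varphi((\rho^2-\rho'^2)(\rho^{\,n}-\rho'^{\,n}))\le0$. The left side is the integral of $(a^2-c^2)(a^n-c^n)$ against the joint spectral measure, in the vector $1$, of left multiplication by $\rho$ and right multiplication by $\rho'$. So this measure is supported on $a=c$, and $\varphi((\rho-\rho')^2)=0$. The torus permutes the solutions, so the unique solution is invariant.\qed

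\appendix
\section{Positivity of the local curvature functions}\label{app}

We prove Lemma \ref{lem:kernel}. Lemma \ref{lem:rel} gives, for $z\ne b$,
\[
2K(z,z)-(z-b)H(z,b,z)=2K(z,b)+(z-b)\partial_zK(z,b)=\frac{\partial_zW(z,b)}{n(z-b)}.
\]
This is positive by \eqref{eq:nu}, because $\partial_s\big((s-t)^2/(s+\lambda t)\big)$ has the sign of $s-t$. This proves (3).

For $m=3$ we have $\gamma_b=-2b/((a+b)(c+b))$ and $\gamma_b^z=\gamma_b/(z+b)^2$. For $m=4$ we have $\gamma=0$ and $\omega=(a+c)/12$. So we may assume that $m\ge5$. We use freely that products of positive kernels are positive, and that $\psi\mapsto\psi^z$ preserves the order $\preceq$.

\subsection{Expansion in Gegenbauer polynomials}
Let $P_j(a,c)$ be the divided difference of $r^j$ at $a,a,c,c$. Then $\sum_jP_jy^{j-3}=(1-ay)^{-2}(1-cy)^{-2}$. So $P_j=0$ for $j\le2$, and
\[
P_j=(ac)^{(j-3)/2}\,C^{(2)}_{j-3}(x),\qquad x=\frac{a+c}{2\sqrt{ac}},
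\]
where $C^{(2)}_k$ is a Gegenbauer polynomial. Put $T_l=P_{m-l}/P_m$, so that $T_0=1$ and $T_{m-2}=0$. For $1\le l\le m-3$, the three term recurrence reads
\begin{equation}\label{eq:rec}
(a+c)T_l=\frac{m-l-2}{m-l-1}\,T_{l-1}+\frac{m-l}{m-l-1}\,ac\,T_{l+1}.
\end{equation}
The divided differences of $r^m$ at $a,a,b,c,c$ and at $a,a,b,b,c,c$ are $\sum_{l\ge1}b^{l-1}P_{m-l}$ and $\sum_{l\ge2}(l-1)b^{l-2}P_{m-l}$. We insert them in \eqref{eq:H}, divide by $K$, and use \eqref{eq:rec} with $l=1$. The result is
\begin{equation}\label{eq:gamma}
\begin{aligned}
(a+b)(c+b)\gamma_b={}&\frac{2b}n\big(m-4+2(m-1)\,ac\,T_2\big)\\
&+\sum_{l=2}^{m-3}b^{l-2}\big(4b^2+(l-1)(a-b)(c-b)\big)(a+c)T_l.
\end{aligned}
\end{equation}

\subsection{Reduction to Hardy spaces}
For $j\ge4$ put $r_j=P_{j-1}/P_j$, so that $T_l=r_mr_{m-1}\cdots r_{m-l+1}$. The zeros of $C^{(2)}_k$ are simple and symmetric about $0$, they lie in $(-1,1)$, and the largest one increases strictly with $k$. The partial fractions of $C^{(2)}_{k-1}/C^{(2)}_k$ have positive coefficients. See \cite[\S3.3]{Sz} for these facts. Put
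\[
\kappa_\beta(a,c)=\frac1{ae^{i\beta}+ce^{-i\beta}}=\frac1{\sqrt{ac}}\int_\R\Big(\frac ac\Big)^{i\xi}\frac{e^{-2\beta\xi}}{2\cosh\pi\xi}\,d\xi,\qquad|\beta|<\frac\pi2.
\]
Then $\sqrt{ac}\,(\kappa_\beta+\kappa_{-\beta})=x\cos\beta/(x^2-\sin^2\beta)$. Pairing opposite zeros, we see that $r_j$ is a combination, with strictly positive coefficients, of those $\kappa_\beta$ for which $C^{(2)}_{j-3}(\sin\beta)=0$.

In particular $T_l\succeq0$, and $(a+c)T_l\succeq0$ for $l\ge1$ by \eqref{eq:rec}. Now (1) follows from \eqref{eq:gamma}. Comparing coefficients gives $nQ=P_m-acP_{m-2}$. Hence $\omega=\frac m{24n}(a+c)(1-ac\,T_2)$, which proves (4).

For (2) we need two more facts. First, $\kappa_\beta$ is the reproducing kernel of the Hardy space of the half-plane $\operatorname{Re}(ae^{i\beta})>0$. This half-plane contains $z$, and its closure does not contain $-b$. So $1/(a+b)$ belongs to the Hardy space, the functions $1/(a+b)$, $\sqrt a/(a+b)$ and $(a-b)/(a+b)$ are bounded multipliers, and $f\mapsto f[\,\cdot\,,z]$ is a bounded operator. The norms are locally uniform in $b$ and $z$. Therefore, for each of the three multipliers $\phi$,
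\begin{equation}\label{eq:Hardy}
\frac1{(a+b)(c+b)}\lesssim r_j,\qquad \phi(a)\phi(c)\,r_j\lesssim r_j,\qquad r_j^z\lesssim r_j.
\end{equation}

Second, $\sqrt{ac}\,r_j$ is the integral of $(a/c)^{i\xi}$ against a density comparable to $e^{-\delta_j|\xi|}$. Here $\delta_j=\pi-2\max\beta$ decreases strictly with $j$. The density of $(ac)^{l/2}T_l$ is the convolution of the densities for $j=m,\dots,m-l+1$, so it is comparable to $e^{-\delta_m|\xi|}$. Thus the kernels $(ac)^{l/2}T_l$, $1\le l\le m-3$, dominate one another up to constants. With \eqref{eq:rec} this gives
\begin{equation}\label{eq:comp}
ac\,T_2\lesssim\sqrt{ac}\,T_1,\qquad T_{l-1}\lesssim(a+c)T_l\lesssim T_{l-1}\quad(2\le l\le m-3).
\end{equation}

\subsection{The difference quotient}
Let $T=T_1+\dots+T_{m-4}$. Since $a+b=(a-b)+2b$, we have $(a+b)(c+b)\preceq2(a-b)(c-b)+8b^2$. So \eqref{eq:gamma} and \eqref{eq:comp} give
\[
(a+b)(c+b)\,T\lesssim(a+b)(c+b)\gamma_b\lesssim1+\sqrt{ac}\,T_1+\big(1+(a-b)(c-b)\big)T.
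\]
We divide by $(a+b)(c+b)$ and apply \eqref{eq:Hardy} to the factor $r_m$ of each $T_l$. This yields $T\lesssim\gamma_b\lesssim T$.

Finally, write two positive kernels as $\psi_i(a,c)=\langle\Psi_i(c),\Psi_i(a)\rangle$. The Leibniz rule
\[
(\Psi_1\otimes\Psi_2)[a,z]=\Psi_1(a)\otimes\Psi_2[a,z]+\Psi_1[a,z]\otimes\Psi_2(z)
\]
gives $(\psi_1\psi_2)^z\preceq2\psi_1\psi_2^z+2\psi_2(z,z)\psi_1^z$. Apply this to $T_l=T_{l-1}r_{m-l+1}$. By \eqref{eq:Hardy} and induction, $T_l^z\lesssim T_1+\dots+T_l$. Hence $\gamma_b^z\lesssim T^z\lesssim T\lesssim\gamma_b$, which is (2).\qed

\begin{thebibliography}{99}
\bibitem{CDV} A.~Connes and M.~Dubois-Violette, \emph{Noncommutative finite-dimensional manifolds I. Spherical manifolds and related examples}, Comm. Math. Phys. 230 (2002), 539--579.
\bibitem{CL} A.~Connes and G.~Landi, \emph{Noncommutative manifolds, the instanton algebra and isospectral deformations}, Comm. Math. Phys. 221 (2001), 141--159.
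\bibitem{CM} A.~Connes and H.~Moscovici, \emph{Modular curvature for noncommutative two-tori}, J. Amer. Math. Soc. 27 (2014), 639--684.
\bibitem{FK1} F.~Fathizadeh and M.~Khalkhali, \emph{Scalar curvature for the noncommutative two torus}, arXiv:1110.3511.
\bibitem{FK2} F.~Fathizadeh and M.~Khalkhali, \emph{Scalar curvature for noncommutative four-tori}, arXiv:1301.6135.
\bibitem{GK} A.~Ghorbanpour and M.~Khalkhali, \emph{Spectral geometry of functional metrics on noncommutative tori}, arXiv:1811.04004.
\bibitem{IM} B.~Iochum and T.~Masson, \emph{Heat asymptotics for nonminimal Laplace type operators and application to noncommutative tori}, arXiv:1707.09657.
\bibitem{KW} J.~Kazdan and F.~Warner, \emph{Scalar curvature and conformal deformation of Riemannian structure}, J. Differential Geom. 10 (1975), 113--134.
\bibitem{KS} M.~Khalkhali and A.~Sitarz, \emph{Gauss--Bonnet for matrix conformally rescaled Dirac}, J. Math. Phys. 59 (2018).
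\bibitem{Le} M.~Lesch, \emph{Divided differences in noncommutative geometry: rearrangement lemma, functional calculus and expansional formula}, arXiv:1405.0863.
\bibitem{LR} A.~Lesniewski and M.~B.~Ruskai, \emph{Monotone Riemannian metrics and relative entropy on noncommutative probability spaces}, J. Math. Phys. 40 (1999), 5702--5724.
\bibitem{L1} Y.~Liu, \emph{Modular curvature for toric noncommutative manifolds}, arXiv:1510.04668.
\bibitem{L2} Y.~Liu, \emph{Scalar curvature in conformal geometry of Connes--Landi noncommutative manifolds}, arXiv:1611.08933.
\bibitem{L3} Y.~Liu, \emph{Hypergeometric function and modular curvature}, arXiv:1711.01664.
\bibitem{L4} Y.~Liu, \emph{Hypergeometric function and modular curvature II. Connes--Moscovici functional relation after Lesch's work}, arXiv:1811.07967.
\bibitem{NSZ} T.~van Nuland, F.~Sukochev and D.~Zanin, \emph{Local invariants of conformally deformed non-commutative tori II: multiple operator integrals}, arXiv:2303.04686.
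\bibitem{Pe} D.~Petz, \emph{Monotone metrics on matrix spaces}, Linear Algebra Appl. 244 (1996), 81--96.
\bibitem{Ro} J.~Rosenberg, \emph{Noncommutative variations on Laplace's equation}, arXiv:0802.4033.
\bibitem{Sz} G.~Szeg\H o, \emph{Orthogonal polynomials}, 4th ed., American Mathematical Society, 1975.
\end{thebibliography}

\end{document}
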